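# Recoil limit and stability of an ion in a Paul trap cooled by a quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ion in a three-dimensional radio-frequency trap, weakly coupled to a cold gas, without the Lamb-Dicke approximation. For a zero-temperature condensate of light atoms, we show that recoil imposes a lower limit on the stationary phonon number. It is proportional to the square root of the atom-ion mass ratio, and we determine its coefficient and the optimal trap. For condensed and non-condensed reservoirs, with collision laws ranging from the contact to the Langevin type, we derive the criterion for stability of the quantized motion. We prove that in the stable regime the phonon distribution has a power-law tail, even at zero temperature, and we identify its exponent.

## I. Introduction

Buffer-gas cooling has brought trapped ions to a few motional quanta and has made atom-ion Feshbach resonances observable [1–3]. How much further it can go depends on the energy supplied by the radio-frequency (RF) field. Classical models predict power-law energy distributions and a critical mass ratio [4–7], and non-thermal distributions have been measured [8]. The polarization force causes additional heating [9], which has been studied by molecular dynamics [10,11] and discussed qualitatively for a quantum collision [10]. A quantum master equation for the cooling process was derived by Krych and Idziaszek [12]. Oghittu *et al.* added the Lamb shift, the thermal cloud and fermionic reservoirs [13]. Both works solve the equation in the Lamb-Dicke approximation. The dynamics is then Gaussian, so it cannot produce a power law. Rates with full recoil have been used for a static trap [14], where RF heating is absent.

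Here we keep the recoil exactly, in the low-density limit of the master equation of Ref. [12]. This matters even for an ion in its ground state. An atom of mass $m$ that takes up one RF quantum $\hbar\Omega$ gives an ion of mass $M$ a recoil energy of about $(m/M)\hbar\Omega$. This need not be small compared with the secular quantum $\hbar\omega$.

We obtain two results. First, the Lamb-Dicke prediction that the phonon number in a condensate vanishes as $\omega/\Omega\to0$ fails. For light atoms in a weak linear trap with nearly equal secular frequencies, every stationary state has a total phonon number

$$
\langle N\rangle\ge[3-o(1)]\,\mathcal R\sqrt{m/M},\qquad \mathcal R=\left|\frac{f(\sqrt{2m\Omega/\hbar})}{f(0)}\right|^2, \tag{1}
$$

where $f$ is the Born scattering amplitude. The optimum lies at $\omega/\Omega=m/M$. Second, we derive the tail exponent and the stability criterion from the quantum rate equation. They extend the classical conditions of Refs. [6,7] to three coupled quantized modes. To our knowledge neither result has been obtained before.

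Section II introduces the rate equation, and Sec. III gives a generating function for its rates. Section IV treats highly excited states. The stability regimes are found in Sec. V and the cooling limit in Sec. VI. Technical estimates are proved in the appendices.

## II. Master equation formalism

We set $\hbar=m=\Omega=k_B=1$ and write $\kappa=m/M$. The ion Hamiltonian is

$$
\hat H_S=\frac{\hat{\mathbf p}^2}{2M}+\frac M8\sum_j(a_j+2q_j\cos t)\,\hat r_j^2 ,
$$

with parameters inside the first stability region and $q_x\ne0$. Let $u_j(t)=\sum_lC_{jl}e^{i(\omega_j+l)t}$ be the Floquet solution of the Mathieu equation, normalized by $\mathrm{Im}(u_j^*\dot u_j)=1$. Then [15]

$$
\hat r_j(t)=\sqrt{\kappa/2}\,\big[u_j^*(t)\hat c_j+u_j(t)\hat c_j^\dagger\big].
$$

The Floquet states are the number states $|n\rangle$, $n=(n_x,n_y,n_z)$. We write $N=\sum_jn_j$ and $E=\sum_j\omega_jn_j$. Primes on $n,N,E$ refer to the final state of a transition.

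For incommensurate frequencies and low gas density, the Born-Markov equation of Ref. [12] reduces by the usual Floquet averaging [16] to

$$
\dot p_n=\sum_{n'}(p_{n'}W_{n'n}-p_nW_{nn'}), \tag{2}
$$

$$
W_{nn'}=\int\!\frac{d^3k}{(2\pi)^3}\,w(k)\sum_lS(k,\nu)\,|A^l_{n'n}|^2,\qquad
A^l_{n'n}=\big\langle e^{i\nu t}\langle n'|e^{-i\mathbf k\cdot\hat{\mathbf r}(t)}|n\rangle\big\rangle_t . \tag{3}
$$

Here $l$ counts the absorbed RF quanta, $\nu=l+E-E'$ is the energy given to the gas, and $\langle\cdot\rangle_t$ is the average over an RF period. The coupling is $w(k)=4\pi^2(1+\kappa)^2\rho|f(k)|^2$, where $\rho$ is the gas density. All our statements concern Eqs. (2) and (3).

For a Maxwell gas at temperature $T$ the structure factor is

$$
S(k,\nu)=\int d\tau\,e^{i\nu\tau-k^2(i\tau+T\tau^2)/2}. \tag{4}
$$

At $T=0$ it equals $2\pi\delta(\nu-k^2/2)$ and describes a condensate with particle-like excitations. Non-condensed ideal Bose and Fermi gases are included in Sec. IV.

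In Secs. IV and V we assume that $w$ is bounded and that

$$
k^{1-2\alpha}w(k)\to w_\infty>0\quad(k\to\infty),\qquad 0\le\alpha\le\tfrac12 . \tag{5}
$$

The collision rate then scales as $v^{2\alpha}$ at high speed $v$. A contact interaction has $\alpha=1/2$, and $\alpha=0$ gives a speed-independent rate, as in Langevin scattering. The regularized amplitude of Ref. [12] decays exponentially. It is covered by these two sections only if it is continued by a power law beyond some arbitrarily large $k$. Section VI needs no such change.

Under condition (5), all levels communicate for all but countably many $\kappa$. Indeed, at fixed $\mathbf k$ each $A^l_{n'n}$ is analytic in $\sqrt\kappa$. For a one-phonon transition in a driven direction, its leading term is proportional to a coefficient $C_{jl}$. The same holds for a one-phonon transition in an undriven direction accompanied by $n_x\to n_x+1$. The Mathieu recurrence forbids two consecutive coefficients from vanishing, so nonzero amplitudes occur at arbitrarily large $\nu$, where $w>0$. In Sec. V we exclude the countable set of exceptional $\kappa$.

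Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. Generating function of the transition rates

Let $Q_n$ be the joint rate measure of $(\mathbf k,n')$ in Eq. (3) for $w\equiv1$. For $b>0$ and $|y_j|\le1$ define

$$
\mathcal G_n(b,y)=\int dQ_n\,e^{-bk^2}\prod_jy_j^{n'_j}.
$$

Consider one direction, and put $u=u(t)$ and $u_\tau=u(t+\tau)$. We commute $y^{\hat n}$ through a displacement operator and use $\langle n|e^{\beta\hat c^\dagger+\beta'\hat c}|n\rangle=e^{\beta\beta'/2}L_n(-\beta\beta')$, where $L_n$ is the Laguerre polynomial. This gives

$$
\langle n|e^{ik\hat r(t+\tau)}y^{\hat n}e^{-ik\hat r(t)}|n\rangle=y^ne^{-k^2D}L_n(k^2P), \tag{6}
$$

$$
D=\frac\kappa4\big(|u|^2+|u_\tau|^2-2yuu_\tau^*\big),\qquad P=\frac\kappa2(u_\tau-yu)(u_\tau^*-u^*/y).
$$

We insert Eq. (4), sum over $l$ by Parseval's identity, and integrate the polynomial over $k$ term by term. The result is

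$$
\mathcal G_n(b,y)=\int d\tau\Big\langle\prod_j\Phi_j\Big\rangle_t,\qquad
\Phi=\frac{\big\langle(y\cos^2\theta+\zeta\sin^2\theta)^n\big\rangle_\theta}{\sqrt{4\pi Z}}, \tag{7}
$$

where the angle $\theta$ is uniformly distributed and

$$
Z=b+\tfrac12(i\tau+T\tau^2)+D,\qquad \zeta=y(1-P/Z).
$$

Equation (7) is exact in the mass ratio, the trap parameters and the phonon numbers.

Two bounds make it useful:

$$
|\zeta|\le1,\qquad |Z|\ge c\,(b+|\tau|)\qquad(0\le y\le1). \tag{8}
$$

For $|y|=1$ we have $P\ge0$ and $\mathrm{Re}\,Z\ge b+P/2$, so $|\zeta|\le1$. The maximum principle extends this to the unit disc.

For the second bound, put $g=\mathrm{Im}(u^*u_\tau)$. For $0\le y\le1$,

$$
\mathrm{Im}\,Z=\tfrac12(\tau+y\kappa g),\qquad \mathrm{Re}\,Z\ge b+\tfrac14y\kappa|u-u_\tau|^2 .
$$

The function $g$ is bounded and has the sign of $\tau$ near zero. This settles small and large $|\tau|$. In between, $\mathrm{Im}\,Z=0$ requires $yg\ne0$ and hence $\mathrm{Re}\,Z>b$, so compactness gives the bound. In particular, the integral (7) converges absolutely.

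Appendix A proves two estimates on atypical transitions. For $N,k_0,L\ge1$,

$$
Q_n(k\le k_0,\ N'\le L)\le Ck_0\Big(\frac{k_0^2}{N}\Big)^{1/20}\min\Big(1,\frac LN\Big)^{1/4}, \tag{9}
$$

$$
\int dQ_n\,e^{c(k^2+N')}\le Ce^{CN}. \tag{10}
$$

## IV. Motion of a highly excited ion

Let $N\to\infty$ with $n/N\to I$, a point of the simplex $\Sigma=\{I_j\ge0,\ |I|\equiv\sum_jI_j=1\}$. In Eq. (7) put $b=\beta/N$, $y_j=e^{-\xi_j/N}$ and $\tau=\sigma/N$, with $\beta>0$ and $\xi_j\ge0$. Then

$$
NZ\to Z_\infty=\beta+\tfrac i2(1+\kappa)\sigma+\tfrac\kappa2\xi|u|^2,\qquad
N^2P\to P_\infty=\tfrac\kappa2(\sigma\dot u+\xi u)(\sigma\dot u^*-\xi u^*).
$$

By Eq. (8), the rescaled integrand is bounded by $C(\beta+|\sigma|)^{-3/2}$. Dominated convergence gives

$$
\frac{\mathcal G_n}{\sqrt N}\to\int d\sigma\Big\langle\prod_j\int\frac{dk_j}{2\pi}\,e^{-\xi_jI_j-Z_{\infty j}k_j^2}\,J_0\big(2k_j\sqrt{I_jP_{\infty j}}\big)\Big\rangle_t . \tag{11}
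$$

Introduce classical amplitudes $z_j$ with $|z_j|^2=I_j$ and uniform phases. Put $V_j=\mathrm{Re}(z_j^*\dot u_j)$ and $I_j'=|z_j-ik_j\sqrt{\kappa/2}\,u_j|^2$. The right side of Eq. (11) equals

$$
\int\frac{d^3k}{(2\pi)^2}\Big\langle\delta\Big(\frac{1+\kappa}2k^2-\sqrt{2\kappa}\,\mathbf k\cdot\mathbf V\Big)e^{-\beta k^2-\xi\cdot I'}\Big\rangle . \tag{12}
$$

To see this, write the delta function as an integral over $\sigma$. The phase averages then produce the Bessel functions.

Convergence of these Laplace transforms implies convergence of the rate measures of $(k^2/N,n'/N)$, divided by $\sqrt N$. We now restore $w$. Summing Eq. (9) over dyadic shells in $k$ shows that:

- transitions with $k\le\delta\sqrt N$ have total rate at most $C\delta^{1/10}N^\alpha$, for fixed $\delta<1$ and large $N$;
- transitions with $N'\le L\le N$ have total rate at most $C(L/N)^{1/4}N^\alpha$.

By Eq. (10), transitions with $k^2+N'$ above a large multiple of $N$ are exponentially rare. We may therefore pass to the limit with the weight $w(k)$ and with any power $N'^s$, $s>-1/4$.

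Solving the delta function along the direction $\mathbf e=\mathbf k/k$ gives the limiting collision law

$$
z_j'=z_j-i\lambda(\mathbf V\cdot\mathbf e)\,e_ju_j(t),\qquad \lambda=\frac{2\kappa}{1+\kappa}. \tag{13}
$$

The time, the phases and $\mathbf e$ have the uniform distribution reweighted by $|\mathbf V\cdot\mathbf e|^{2\alpha}$. We denote the normalized average by $\mathbb E_I$. The total rate $R(I)\propto\langle|\mathbf V\cdot\mathbf e|^{2\alpha}\rangle$ is positive and homogeneous of degree $\alpha$.

Let $F$ be continuous away from the origin and homogeneous of degree $s>-1/4$, with $F(0)$ set to $1$. We have shown that

$$
\sum_{n'}W_{nn'}F(n')=N^{s+\alpha}\big[R(I)\,\mathbb E_IF(I')+o(1)\big],\qquad I=n/N . \tag{14}
$$

The convergence is uniform on $\Sigma$, including its boundary, because it holds along every sequence with convergent $n/N$.

Equations (10) and (14) also hold for non-condensed ideal Bose and Fermi gases at $T>0$. There the Maxwell distribution is replaced by $\bar n_{\mathbf p}(1\pm\bar n_{\mathbf p+\mathbf k})$, which is bounded by a multiple of a Maxwellian. The product term is at most $Ce^{-p^2/4T}e^{-k^2/8T}$. It thus corresponds to $w_\infty=0$ and drops out of Eq. (14). The function $\bar n_{\mathbf p}e^{p^2/2T}$ is a uniform limit of polynomials in $e^{-p^2/2T}$. Hence $\bar n_{\mathbf p}$ is a finite combination of Maxwellians, up to an arbitrarily small multiple of a Maxwellian. Each of them gives the same limit per unit density.

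It remains to choose $F$. Following the transfer-operator approach to random products [17], we define, on continuous functions on $\Sigma$,

$$
(\mathcal T_sh)(I)=\mathbb E_I\big[\,|I'|^s\,h(I'/|I'|)\big].
$$

Let $e^{\Lambda(s)}$ be its spectral radius. Appendix B proves three properties.

1. The number $e^{\Lambda(s)}$ is an eigenvalue with a strictly positive continuous eigenfunction $h_s$. The function $\Lambda$ is convex, $\Lambda(0)=0$, and $\chi=\Lambda'(0)$ exists.
2. For every $\kappa>0$, $\Lambda(s)\to\infty$ as $s\to\infty$.
3. For a given trap, $\chi<0$ if $\kappa$ is small enough and $\chi>0$ if $\kappa$ is large enough.

Let $\mathcal LF(n)=\sum_{n'}W_{nn'}[F(n')-F(n)]$ be the generator of Eq. (2). For $F_s(n)=N^sh_s(n/N)$, Eq. (14) becomes

$$
\mathcal LF_s=\big[e^{\Lambda(s)}-1+o(1)\big]\,R(n)F_s(n),\qquad N\to\infty . \tag{15}
$$

## V. Stability regimes

**Result 1.** *Assume condition (5), for any of the reservoirs above.*

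*(i) If $\chi<0$, the populations converge to a unique stationary distribution. With $s_*$ the unique positive zero of $\Lambda$, which is always finite,*

$$
\lim_{x\to\infty}\frac{\ln\mathrm{Prob}(N>x)}{\ln x}=-(s_*+\alpha). \tag{16}
$$

*(ii) If $\chi>0$, then with probability one the ion eventually leaves every finite set of levels for good. This holds even if it starts in the ground state and $T=0$.*

We use two standard criteria for irreducible Markov chains [18,19]. Suppose that $F\ge0$ tends to infinity and $\mathcal LF\le-G$ outside a finite set, with $G\ge c$. Then the chain converges to a unique stationary distribution, and $\langle G\rangle<\infty$. If instead $F>0$ tends to zero and $\mathcal LF\le0$ outside a finite set, the chain is transient.

For $\chi>0$, choose a small $s<0$ with $\Lambda(s)<0$. Equation (15) and the second criterion prove (ii).

For $\chi<0$, the first criterion applies to $F_s$ for every $0<s<s_*$. It gives $\langle N^{s+\alpha}\rangle<\infty$, and hence the upper bound in Eq. (16).

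For the lower bound, fix $s>s_*$ and put $G=\max(F_s-F_0,0)$, with $F_0$ a large constant. By Eq. (15), $\mathcal LG\ge\mathcal LF_s>0$ wherever $G>0$. Where $G=0$, we have $\mathcal LG\ge0$ automatically.

Now let $H=\min(G,x^s)$. Stationarity gives $\langle\mathcal LH\rangle=0$, since $H$ is bounded and the mean total rate is finite. For $N\le\delta x$ with $\delta$ small, Eq. (10) gives $\mathcal LH\ge\mathcal LG-Ce^{-cx}$. For the remaining levels, $\mathcal LH\ge-Cx^sN^\alpha$. All stationary populations are positive, so for large $x$

$$
\sum_{N>\delta x}p_nN^\alpha\ge cx^{-s}.
$$

Given $\theta>0$, choose $s'<s_*<s$ with $(1+\theta)s'>s$. By the moment bound, levels above $x^{1+\theta}$ contribute only $O(x^{-(1+\theta)s'})$ to this sum. Therefore $\mathrm{Prob}(N>\delta x)\ge cx^{-s-\alpha(1+\theta)}$. Letting $\theta\to0$ proves Eq. (16).

The exponent and the stability boundary depend only on the trap, the mass ratio and $\alpha$. They do not depend on the temperature, the statistics of the gas or the scattering length.

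For $\alpha=0$, the condition for a finite mean phonon number is explicit. We average Eq. (13), using $\langle e_i^2\rangle=1/3$ and $\langle e_i^2e_j^2\rangle=(1+2\delta_{ij})/15$:

$$
\mathbb E_II_j'=I_j-\frac\lambda3\Big[I_j-\frac\lambda{10}\sum_iB_{ji}I_i\Big],\qquad
B_{ji}=(1+2\delta_{ij})\big\langle|u_j|^2|\dot u_i|^2\big\rangle_t .
$$

This is the analogue of the classical relaxation matrix of Ref. [6], which assumed a different angular distribution. The positive left eigenvector of $B$ gives $h_1$. If $r(B)$ is the largest eigenvalue, the stationary $\langle N\rangle$ is therefore finite for

$$
\frac m{m+M}\,r(B)<5 . \tag{17}
$$

Under the opposite strict inequality, the mean in regime (i) is infinite.

In a linear trap with $|a_j|\ll q^2\ll1$, the matrix $B$ is similar, at leading order, to $(1+2\delta_{ij})d_i$ with $d=(2,2,1)$. Then $r(B)=(11+\sqrt{41})/2$, and Eq. (17) reads $m/M<(\sqrt{41}-1)/4\approx1.35$.

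## VI. Cooling limit

We now consider light atoms in a condensate at $T=0$, and drop condition (5). We assume that, up to an overall factor, $w$ is a fixed bounded continuous function with $w(0)>0$ and $w(\sqrt2)>0$. Thus $\mathcal R=w(\sqrt2)/w(0)$.

The trap is weak: $\omega_j/\epsilon$ and $q_j/\epsilon$ have finite limits as $\epsilon\to0$, and these are nonzero for every $\omega_j$ and for $q_x$. From here on, constants are independent of $\kappa$ and $\epsilon$. Uniformly for $|\mathrm{Im}\,t|\le1$,

$$
u_j=\omega_j^{-1/2}e^{i\omega_jt}\varphi_j(t),\qquad \varphi_j=1+\tfrac12q_j\cos t+O(\epsilon^2). \tag{18}
$$

With $\eta_j=k_j\sqrt{\kappa/2\omega_j}$, the amplitudes are

$$
A^l_{n'n}=\Big\langle e^{ilt}\langle n'|e^{-i\sum_j\eta_j(\varphi_j\hat c_j^\dagger+\varphi_j^*\hat c_j)}|n\rangle\Big\rangle_t . \tag{19}
$$

First let $\kappa,\epsilon\to0$ with $\kappa/\epsilon$ bounded, and fix the initial level $n$. Transitions with $l<0$ are then energetically closed.

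For $l=0$ we have $k^2=O(\epsilon)$ and $\eta_j^2=O(\kappa)$, so the Lamb-Dicke expansion is valid. Mode $j$ loses one phonon at the rate $[1+o(1)]\gamma_jn_j$, where

$$
\gamma_j=\frac{\kappa\,w(0)}{3\pi}\sqrt{2\omega_j}. \tag{20}
$$

This agrees with the friction coefficient of Ref. [12]. The other inelastic transitions with $l=0$ have total rate $O(\kappa^2\sqrt\epsilon)$.

For $l\ge1$ we have $\eta_j^2\le Cl\kappa/\epsilon$, which need not be small. We therefore expand Eq. (19) only in $\varphi_j-1$. The exponent is its value at $\varphi_j=1$ plus a remainder with coefficients $O(\sqrt{l\kappa\epsilon})$. The commutator of the two parts is $O(l\kappa)$. The zeroth-order term is independent of time and does not contribute. Factoring the exponential, and either shifting $t\to t+i$ or applying Eq. (A2), gives

$$
|A^l_{n'n}|\le C_n\sqrt{\kappa\epsilon}\,\min\big(e^{-l/2},e^{Cl-N'}\big).
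$$

These transitions thus have total rate $O(\kappa\epsilon)=O(\sqrt\epsilon\,\gamma_j)$, and limits can be taken under the sums over $l$ and $n'$.

Only $l=1$ survives at leading order, with $k^2\to2$. From the ground state, with $\hat x_j=\hat c_j+\hat c_j^\dagger$,

$$
A^1_{n'0}\simeq-\frac i4\langle n'|e^{-i\sum_j\eta_j\hat x_j}\sum_iq_i\eta_i\hat x_i|0\rangle .
$$

The state on the right is a displaced one-phonon state. Hence

$$
\sum_{n'}n_j'|A^1_{n'0}|^2\simeq\frac1{16}\Big(q_j^2\eta_j^2+\eta_j^2\sum_iq_i^2\eta_i^2\Big),\qquad \eta_j^2=\frac{\kappa e_j^2}{\omega_j}.
$$

We average over $\mathbf e$ and multiply by the phase-space factor $\sqrt2\,w(\sqrt2)/\pi$. The ratio of the heating rate to the cooling rate is then $\sum_{n'}n_j'W_{0n'}/\gamma_j=\bar n_j+o(\sqrt\epsilon)$, where

$$
\bar n_j=\frac{\mathcal R}{16\,\omega_j^{3/2}}\Big[q_j^2+\frac\kappa5\sum_i(1+2\delta_{ij})\frac{q_i^2}{\omega_i}\Big]. \tag{21}
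$$

The first term is the Lamb-Dicke value. The second is due to recoil, and it also heats a direction that has no RF field.

**Result 2.** *(a) Let $\kappa,\epsilon\to0$ with $\kappa/\epsilon$ bounded. Every stationary state satisfies $\langle N\rangle\ge[1-o(1)]\sum_j\bar n_j$.*

*(b) In the same limit, an ion prepared in the ground state has, at fixed $\gamma_xt$,*

$$
\sum_{N\le L}n_jp_n(t)=\bar n_j\big(1-e^{-\gamma_jt}\big)+o(\sqrt\epsilon),\qquad \sum_{N>L}p_n(t)=o(\sqrt\epsilon),
$$

*where the cutoff $L$ is sent to infinity last.*

*(c) There are constants $c,c_0>0$ such that, for $\kappa\le c_0$ and $\epsilon\le c_0\kappa$, every stationary state satisfies*

$$
\langle N\rangle\ge\frac{c\,\kappa}{\kappa+\sqrt\epsilon}. \tag{22}
$$

For (a) we may assume $p_0\to1$, since $\langle N\rangle\ge1-p_0$. Let $1_j$ denote one phonon in mode $j$. Keeping only two kinds of gain terms in the balance equation of a fixed level $n\neq0$, we obtain

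$$
[1+o(1)]\,p_n\sum_j\gamma_jn_j\ge p_0W_{0n}+\sum_j\gamma_j(n_j+1)\,p_{n+1_j}.
$$

We iterate this downward from $N=L$. Up to a factor $1-o(1)$, the populations are at least those of a pure decay cascade fed at the rates $W_{0n'}$, $N'\le L$. A cascade started at $n'$ accumulates $\int\langle n_j\rangle dt=n_j'/\gamma_j$. Summing over $n'$ and letting $L\to\infty$ proves (a).

For (b), the ion leaves the ground state during the time $t$ with probability $O(\sqrt\epsilon)$. The level it reaches has a distribution with a uniform exponential tail. From any fixed level, only one-phonon decays follow within the time $t$, with probability $1-o(1)$. Integrating $n_j'e^{-\gamma_j(t-t')}$ over the excitation time $t'$ gives the claim.

Part (c) is proved in Appendix C.

Consider a linear trap with $q_x=-q_y=q$, $q_z=0$, $\omega_x\simeq\omega_y=\omega$ and $\omega_z=\xi\omega$. The Laplace equation gives $q^2\simeq4(2+\xi^2)\omega^2$. With units restored, Eq. (21) yields

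$$
\sum_j\bar n_j=\mathcal R\,\frac{2+\xi^2}2\left[\sqrt{\frac\omega\Omega}+\frac{4+\xi^{-3/2}}5\,\frac mM\sqrt{\frac\Omega\omega}\right]. \tag{23}
$$

The minimum lies at $\omega/\Omega=(4+\xi^{-3/2})\,m/5M$. Much weaker traps cannot do better, because Eq. (22) gives $\langle N\rangle/\sqrt\kappa\to\infty$ when $\kappa/\epsilon\to\infty$. Therefore, however $m/M$ and $q$ tend to zero at fixed $\xi$,

$$
\langle N\rangle\ge[1-o(1)]\,\mathcal R\,(2+\xi^2)\sqrt{\frac{4+\xi^{-3/2}}5\,\frac mM}. \tag{24}
$$

For $\xi=1$ this is Eq. (1), with the optimum at $q=2\sqrt3\,m/M$. For $^{174}$Yb$^+$ in $^7$Li this leading-order estimate gives $q\approx0.14$, so the recoil term matters at ordinary trap settings.

Equation (22) also shows that the limit $q\to0$ is singular. At fixed small mass ratio and fixed $\Omega$, the Lamb-Dicke occupation vanishes as $\sqrt q$. With recoil, the limiting occupation stays above a positive constant that does not depend on the mass ratio.

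## VII. Concluding remarks

We have removed the Lamb-Dicke approximation from the weak-coupling quantum theory of an ion in a Paul trap immersed in a cold gas. Recoil produces a cooling limit proportional to $\sqrt{m/M}$, a power-law tail throughout the stable regime, and runaway heating for heavy atoms. All three occur at zero temperature in a perfectly compensated trap.

Some questions remain open. Result 2(b) shows that the bulk of the distribution attains the bound (24) over any fixed number of cooling times. We have not proved a matching upper bound on the stationary mean, which also depends on the far tail. We have not treated the borderline $\chi=0$, or shown that $\chi$ changes sign only once as the mass ratio grows.

Like Refs. [12,13], our model uses the Born approximation. It omits excess micromotion and the heating caused by transient atom-ion complexes [9,11]. The low-density limit also excludes the overdamped regime of Ref. [12].

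## Appendix A: Rates of atypical transitions

*Small $k$ and small $N'$.* Choose a direction with $n_j\ge N/3$, and put $b=k_0^{-2}\le1$. In the other two directions take $y=1$ and use $|\Phi|\le|4\pi Z|^{-1/2}$.

First take $y_j=e^{-1/L}$. Since $|\zeta|\le1$, the angular average in Eq. (7) is at most

$$
\big\langle[1-(1-y_j)\cos^2\theta]^{n_j}\big\rangle_\theta\le C(1+N/L)^{-1/2}.
$$

Thus $Q_n(k\le k_0,N'\le L)\le Ck_0(1+N/L)^{-1/2}$.

Next take $y_j=1$. Then

$$
|\cos^2\theta+\zeta\sin^2\theta|^2\le1-\tfrac12\sin^2(2\theta)\,\mathrm{Re}(P/Z),\qquad \mathrm{Re}(P/Z)\ge bP/|Z|^2 .
$$

The angular average is therefore at most $C(1+NbP/|Z|^2)^{-1/2}\le C(NbP/|Z|^2)^{-1/10}$.

The phase $\vartheta$ of $u$ grows at the rate $|u|^{-2}$, which is bounded above and below. Moreover, $P\ge c\sin^2\{[\vartheta(t+\tau)-\vartheta(t)]/2\}$. Hence $P\ge c\tau^2$ near zero, and $P^{-1/10}$ is uniformly integrable on unit intervals. We also have $|Z|\le C(b+|\tau|+\tau^2)$. Integration over $\tau$ gives $Q_n(k\le k_0)\le Cb^{-1/2}(Nb)^{-1/10}$.

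The geometric mean of the two estimates is Eq. (9).

*Large $k$ and large $N'$.* For small $\sigma>0$, write $\hat r(t+i\sigma)=\hat X+i\hat X'$ with Hermitian $\hat X$ and $\hat X'$. The coefficients of $\hat X'$ are $O(\sigma)$, and $[\hat X,\hat X']=i\kappa\sigma[1+O(\sigma)]$. So $e^{-ik\hat r(t+i\sigma)}$ equals $e^{-ik\hat X}e^{k\hat X'}$ times a factor of modulus at most one.

The integrand defining $A^l_{n'n}$ is periodic and entire in $t$. We shift the contour and use $L_n(-x)\le e^{2\sqrt{nx}}$ to obtain

$$
|A^l_{n'n}|\le\exp\big(-\sigma\nu+C\sigma^2k^2+C\sigma k\sqrt N\big). \tag{A1}
$$

Equation (6), with $\tau=0$ and $y=e^2$, gives a second bound. For any displacement operator $\hat D(\beta)$,

$$
|\langle n'|\hat D(\beta)|n\rangle|\le\exp\big[-N'+C(N+|\beta|^2)\big], \tag{A2}
$$

with a universal $C$. The same holds with $n$ and $n'$ exchanged.

For $\nu\ge k^2/4$ and $\sigma$ small, Eq. (A1) gives $|A|\le e^{-c(\nu+k^2)+CN}$. This is the only case at $T=0$. For $T>0$, the Gaussian (4) obeys $S\le C/k$, and for $\nu<k^2/4$ it obeys $S\le Ck^{-1}e^{-c(k^2+|\nu|)}$. Interpolating with a small power of Eq. (A2) adds a factor $e^{-cN'}$ in each case. Summation over $l$ and $n'$ and integration over $\mathbf k$ give Eq. (10).

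## Appendix B: Properties of the transfer operator

Put $\mathbf K=(\mathbf V\cdot\mathbf e)\mathbf e$. This vector runs over a sphere through the origin, with normal $\mathbf V$ there. Equation (13) gives

$$
I_j'=I_j-2\lambda K_jY_j+\lambda^2|u_j|^2K_j^2,\qquad
Y_j=\frac{V_j-\mathrm{Re}(u_j^*\dot u_j)\,\mathrm{Im}(z_j^*\dot u_j)}{|\dot u_j|^2}. \tag{B1}
$$

*Property 1.* Choose phases with $\mathrm{Im}(z_j^*\dot u_j)=0$, so that $V_jY_j>0$ in every occupied mode. For small $\mathbf K$, the first-order changes of these modes fill the plane $\sum_j(V_j/Y_j)\,\delta I_j=0$. This plane is transverse to $I$. The amplitudes of empty modes are proportional to the unconstrained components $K_j$. Hence the possible values of $I'/|I'|$ cover a neighborhood of $I$ in $\Sigma$.

The map from the collision variables to $I'/|I'|$ therefore has full rank somewhere. Being real analytic, it has full rank almost everywhere. Near each point of full rank, a change of variables gives a density that depends continuously on $I$. The remaining set can be given arbitrarily small weight. For $s<0$ this uses the bound $\mathrm{Prob}(|I'|<x)\le Cx^{1/4}$ inherited from Eq. (9).

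The kernel of $\mathcal T_s$ is thus continuous in total variation, so $\mathcal T_s$ is compact. Its spectral radius is positive because $\mathcal T_s1\ge c$. The Krein-Rutman theorem [20] states that a compact positive operator with positive spectral radius has that radius as an eigenvalue, with a nonnegative eigenfunction. The zero set of this eigenfunction is closed. It is also open, by the neighborhood property, and so it is empty.

Convexity of $\Lambda$ follows from Hölder's inequality applied to the iterates of $\mathcal T_s$. The operator $\mathcal T_0$ is a Markov operator. Its fixed functions are constant, because their sets of maxima are open and closed. The eigenvalue $1$ is therefore simple, and $\Lambda$ is analytic near zero.

*Property 2.* Since $q_x\ne0$, $|u_x|$ is not constant, and $\mathrm{Re}(u_x^*\dot u_x)\ne0$ at some time. Take $I=(1,0,0)$ and $\mathbf e$ along $x$. Choose the phase so that $V_x$ is small but nonzero and $Y_x$ has the opposite sign. By Eq. (B1), this collision increases $I_x$ and leaves the other modes unchanged.

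By continuity, there are a neighborhood of this vertex and numbers $d>1$ and $p>0$ with the following property. With probability at least $p$, a collision keeps $I/|I|$ in the neighborhood and multiplies $|I|$ by at least $d$. Hence $e^{\Lambda(s)}\ge pd^s$.

*Property 3.* At fixed $t,\mathbf V,\mathbf e$, the quantity $\mathrm{Im}(z_j^*\dot u_j)$ has zero mean. The weighted mean of $\mathbf K$ over $\mathbf e$ is a positive multiple of $\mathbf V$. So Eq. (B1) gives $\mathbb E_I|I'|\le1-c\lambda+C\lambda^2$. For small $\kappa$ this yields $\Lambda(1)<0$, and hence $\chi<0$.

For $\lambda>1$, the ratio $|I'|/|I|$ is bounded below, and $\mathcal T_s$ is defined for all real $s$. At $\lambda=2$, the map (13) keeps the position and reflects $\mathbf V$. It is an involution that preserves phase-space volume and the weight $|\mathbf V\cdot\mathbf e|^{2\alpha}$. The measure $dJ=d^3I\,R(I)\,\mathrm{Prob}(dI'|I)$ is therefore symmetric in $I$ and $I'$. It is homogeneous of degree $3+\alpha$.

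Take $s_0=-(3+\alpha)/2$ and integrate over pairs $(I,I')$ modulo common dilations:

$$
\big(e^{\Lambda(s_0)}-1\big)\int dJ\,F_{s_0}(I)^2=-\frac12\int dJ\,\big[F_{s_0}(I')-F_{s_0}(I)\big]^2<0 .
$$

The inequality is strict because of the amplifying collisions found above. The inequality $\mathcal T_{s_0}h<h$, with $h$ the eigenfunction at $\lambda=2$, persists for $\lambda$ near $2$. There $\Lambda(s_0)<0$, and convexity gives $\chi\ge\Lambda(s_0)/s_0>0$.

## Appendix C: Very weak traps

We prove Eq. (22) by balancing the gains and losses of $H=\min(E,\kappa)$. We may assume $\langle N\rangle<\infty$. Since $w$ is bounded, the total rate grows at most as $\sqrt N$ at fixed parameters, and so $\langle\mathcal LH\rangle=0$.

*Gain from the ground state.* Take $l=1$ and directions with all $|e_j|\ge1/3$. Put $\mu_j=\kappa e_j^2/[(1+\kappa)\omega_j]$, which is large. Restrict to final levels with

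$$
\sqrt{\mu_j}\le\pm(n_j'-\mu_j)\le2\sqrt{\mu_j},
$$

where the sign is that of $q_j$ (either sign if $q_j=0$). Energy conservation, $k^2/2=1-E'$, gives $\eta_j^2=\mu_j+O(\kappa\sqrt{\mu_j})$. These levels have $E'\ge\kappa/2$.

Up to a constant phase, the matrix element in Eq. (19) is $\prod_je^{-\eta_j^2|\varphi_j|^2/2}(\eta_j\varphi_j)^{n_j'}/\sqrt{n_j'!}$. Inserting Eq. (18) gives

$$
|A^1_{n'0}|^2=\Big|\frac14\sum_jq_j(n_j'-\eta_j^2)+O(\kappa\epsilon)\Big|^2\prod_j\frac{e^{-\eta_j^2}\eta_j^{2n_j'}}{n_j'!}.
$$

The first factor is at least $c\kappa\epsilon$. By Stirling's formula, the Poisson weights of the selected levels sum to at least $c$. Hence

$$
\mathcal LH(0)\ge c\kappa^2\epsilon . \tag{C1}
$$

*Distribution of the energy transfer.* For $n\ne0$, let $U(x)=Q_n(k^2/2\ge x)$. We show that

$$
U(x)\le C\kappa E\,\min\Big(x^{-1/2},\ 1+\epsilon^{3/2}x^{-2}+\kappa Ex^{-3/2}\Big). \tag{C2}
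$$

In Eq. (7) set $y=1$ and write $Z_j=Z_0+\Delta_j$, with

$$
Z_0=b+\tfrac i2(1+\kappa)\tau,\qquad \Delta_j=\tfrac12P_j+\tfrac i2\kappa(g_j-\tau).
$$

We have $|u|^2\le C/\epsilon$, $|\dot u|^2\le C\epsilon$ and $\partial_\tau g-1=\mathrm{Im}[(u-u_\tau)^*\dot u_\tau]$. It follows that

$$
|\Delta_j|\le C\kappa|\tau|,\qquad |\Delta_j|+n_jP_j\le C\kappa E\tau^2 .
$$

With $\varrho=\kappa E\tau^2/|Z_0|$, we obtain

$$
\prod_j\Phi_j=(4\pi Z_0)^{-3/2}\Big[1-\sum_j\frac{\Delta_j+n_jP_j}{2Z_0}+O(\varrho^2)\Big]. \tag{C3}
$$

The bracket is also $1+O(\varrho)$. The latter estimate can be differentiated once in $b$, and Eq. (C3) twice. Each derivative costs a factor $C/|Z_0|$. For $\varrho\le1$ this follows from Cauchy's estimate on a disc of radius $|Z_0|/2$. For $\varrho>1$ it follows by direct differentiation, using $|\zeta|\le1$.

The zeroth-order term integrates to zero over $\tau$. One derivative therefore gives

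$$
\int dQ_n\,k^2e^{-bk^2}\le C\kappa E\int\frac{\tau^2\,d\tau}{|Z_0|^{7/2}}\le C\kappa E\,b^{-1/2}. \tag{C4}
$$

For two derivatives we evaluate the first-order term exactly. Apart from a linear polynomial in $\tau$, which integrates to zero,

$$
-\langle\Delta_j+n_jP_j\rangle_t=\frac\kappa2\sum_l|C_{jl}|^2\big[n_je^{i(\omega_j+l)\tau}+(n_j+1)e^{-i(\omega_j+l)\tau}\big].
$$

Each open sideband contributes in proportion to $k^7e^{-bk^2}$ at $k^2=2|\omega_j+l|/(1+\kappa)$. By Eq. (18), $|C_{j0}|^2\le C/\epsilon$ and $\sum_{l\ne0}|l|^{7/2}|C_{jl}|^2\le C\epsilon$. The remainder contributes at most $C(\kappa E)^2\int\tau^4|Z_0|^{-11/2}d\tau$. Thus

$$
\int dQ_n\,k^4e^{-bk^2}\le C\kappa E\big(\epsilon^{3/2}+e^{-b}+\kappa E\,b^{-1/2}\big). \tag{C5}
$$

Summing Eqs. (C4) and (C5) over dyadic shells $1/b\le k^2<2/b$ proves Eq. (C2).

*Loss from excited states.* Since $w$ is bounded, we can estimate the loss rate of $H$ with $Q_n$. For $E<1$ only $l\ge0$ is open, so $E-E'\le k^2/2$. There are three cases.

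1. For $E\le2\kappa$, the loss rate is at most $C\int_0^\kappa U(x)\,dx$. We use the first bound in Eq. (C2) below $x=\epsilon+\kappa^2$ and the second bound above it.
2. For $2\kappa<E<1$, a loss requires $E'<\kappa$ and hence $k^2/2\ge E/2$. The loss rate is at most $C\kappa\,U(E/2)$, and we use the second bound.
3. For $E\ge1$, transitions with $k^2\ge2$ contribute at most $C\kappa\,U(1)\le C\kappa^2E$. The others that lower $H$ have $N'+|\beta|^2\le C\kappa/\epsilon$, while $N\ge c/\epsilon$. By Eq. (A2), their total rate is $O(e^{-c/\epsilon})$.

In every case,

$$
\mathcal LH(n)\ge-C\kappa(\kappa+\sqrt\epsilon)\,E .
$$

We combine this with Eq. (C1), $\langle\mathcal LH\rangle=0$ and $E\le C\epsilon N$. The result is $\langle N\rangle\ge cp_0\kappa/(\kappa+\sqrt\epsilon)$. Since $p_0\ge1-\langle N\rangle$, Eq. (22) follows.
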